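# Morphing Geodesic Spaces: Quasiconvexity of the Gromov–Hausdorff Distance and Short Paths of Riemannian Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any two compact metric spaces are joined by a Gromov–Hausdorff geodesic. The spaces to which this distance is most often applied, such as metric graphs and Riemannian manifolds, are themselves geodesic, and the known interpolations destroy that property. We determine, up to a constant factor, the cost of preserving it.

(1) The compact geodesic spaces do not form a length space under $d_{\mathrm{GH}}$. (2) Nevertheless, their intrinsic distance is at most $20\,d_{\mathrm{GH}}$. (3) On a closed manifold of dimension at least three, any two Riemannian metrics are joined by five straight segments of Riemannian metrics, along which the distance function travels at most an absolute constant times the uniform distance between its endpoints. (4) This yields a local-to-global principle for stability, an infinitesimal formula in terms of the geodesic X-ray transform, and a description of the intrinsic Gromov–Hausdorff distance on the moduli space of Riemannian metrics.

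## 1 Introduction

**Geodesics and their realization.** Geodesics allow one to interpolate between two objects and to integrate local stability estimates into global ones. The Gromov–Hausdorff distance $d_{\mathrm{GH}}$ between compact metric spaces is geodesic [5, 10]. Kim, Mémoli and Stefanou [11] place the explicit geodesics of [5] in a framework of interleavings between poset maps. They also point out a difficulty: a geodesic in an ambient space may leave the class of objects one cares about. For the erosion distance, they ask whether geodesics can be realized by persistence modules. Ayhan and Needham [1] showed that they cannot, and identified the intrinsic distance with the bottleneck distance.

**Geodesic spaces and Riemannian manifolds.** We study the realization problem for $d_{\mathrm{GH}}$ itself, in its classical setting. Let $\mathcal G$ be the set of isometry classes of compact geodesic spaces. It is the closure both of the metric graphs and of the closed Riemannian manifolds. Let $\widehat d_{\mathrm{GH}}(X,Y)$ be the infimum of the lengths of paths from $X$ to $Y$ *inside* $\mathcal G$. How does $\widehat d_{\mathrm{GH}}$ compare with $d_{\mathrm{GH}}$? The two obvious interpolations give no answer.

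*1. Interpolating distances.* The geodesic of [5] takes convex combinations of two distance functions. These are usually not geodesic metrics.

*2. Interpolating lengths.* Convex combinations of edge lengths, or of metric tensors, stay in $\mathcal G$ but can travel arbitrarily far. Take a chain of $N$ bigons. Give the upper and lower edges lengths $(1,2)$ in one metric and $(2,1)$ in the other. The two distance functions differ by at most $2$. Halfway between them, the length of the chain has grown from $N$ to $3N/2$.

**Other related work.** Ishiki proved that $\mathcal G$ is path-connected [9], and that some other classes, such as the doubling spaces, are geodesic [8]. Mémoli and Wan [12] described Gromov–Hausdorff geodesics by time-dependent correspondences, and our lower bound uses a discrete form of that viewpoint. The interleaving distance between merge trees is intrinsic [7]. Geodesics can fail to exist between noncompact metric spaces [14]. We know of no earlier bound on $\widehat d_{\mathrm{GH}}$ in terms of $d_{\mathrm{GH}}$ alone.

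Two ingredients of our constructions are borrowed. Gluing two spaces along a correspondence is standard [3, Sec. 7.3]. Prescribing distances by thin tubes in dimension at least three goes back to Ferry and Okun [6], who used it to approximate a single metric. Here we must control the length of a whole path.

**Our contributions.**

(i) There are metric graphs $X\neq Y$ with $\widehat d_{\mathrm{GH}}(X,Y)\ge\frac32 d_{\mathrm{GH}}(X,Y)$ (Thm. 3.1). Thus Gromov–Hausdorff geodesics cannot be realized in $\mathcal G$, even approximately.

(ii) On all of $\mathcal G$ we have $\widehat d_{\mathrm{GH}}\le 20\,d_{\mathrm{GH}}$ (Thm. 3.2).

(iii) Let $M$ be a closed connected manifold of dimension at least three. Any smooth Riemannian metrics $g_0,g_1$ on $M$ are joined by a polygonal path of smooth metrics whose length, in the uniform norm on distance functions, is at most $850\,\|d_{g_0}-d_{g_1}\|_\infty$ (Thm. 4.1). The constant does not depend on dimension, topology, diameter or curvature.

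We deduce the following from (ii) and (iii).

(iv) An invariant of geodesic spaces that is infinitesimally stable is globally stable (Cor. 5.1).

(v) The uniform distance between Riemannian distance functions is equivalent to the Finsler distance defined by the geodesic X-ray transform (Thm. 5.2).

(vi) The intrinsic Gromov–Hausdorff distance on the moduli space of metrics on $M$ is equivalent to the distance obtained by allowing only diffeomorphisms as correspondences (Thm. 5.3).

The idea behind (ii) and (iii) is to give each pair in a finite net its own *wire*. This is a copy of a shortest path which is expensive to enter or leave except at its ends. All wires can then be lengthened or shortened at once, because a shortest path needs only boundedly many of them.

**Organization.** Sec. 2 collects estimates for lengths of paths. Sec. 3 proves (i) and (ii), and Sec. 4 proves (iii). Sec. 5 derives the consequences, and Sec. 6 lists what remains open.

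## 2 Preliminaries

We fix notation (Sec. 2.1) and bound the length of a straight segment between two length structures (Sec. 2.2).

### 2.1 Lengths of paths

The distortion of a correspondence $R\subset X\times Y$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. The distance $d_{\mathrm{GH}}(X,Y)$ is half the infimal distortion. The space of compact metric spaces is complete [13], and $\mathcal G$ is closed in it [3, Thm. 7.5.1]. We identify a pseudometric space with its metric quotient.

The **uniform length** of a path of pseudometrics on a fixed set is its length in the norm $\|\cdot\|_\infty$. Its Gromov–Hausdorff length is at most half its uniform length.

A **broken path** from $x$ to $y$ is a finite sequence of rectifiable paths. Its **gaps** are the distances from $x$ to the start of the first path, from the end of each path to the start of the next, and from the end of the last path to $y$.

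**Lemma 2.1 (Closing gaps).** Let $(S,d)$ be complete and let $c\ge1$. Suppose that for every $\delta>0$, any $x,y\in S$ are joined by a broken path of total length at most $c\,d(x,y)+\delta$ and total gap at most $\delta$. Then the intrinsic distance of $S$ is at most $c\,d$.

*Proof.* Parametrize such a broken path by arclength, reserving an open parameter interval of length $(c+1)j$ for each gap of size $j$. This gives a $1$-Lipschitz map on a closed subset of an interval of length at most $c\,d(x,y)+(c+2)\delta$.

Across each gap of size $j>0$, insert a broken path with $\delta$ replaced by $j/(2c+4)$. It fits in the reserved interval, the map remains $1$-Lipschitz, and the reserved length is at least halved. Repeating gives a $1$-Lipschitz map on a dense subset, which extends by completeness. ∎

### 2.2 Straight segments

When the edge lengths of a graph vary, a point of an edge is specified by the ratio in which it divides that edge.

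**Lemma 2.2.** Let $\ell,\ell'$ be nonnegative edge lengths on a finite connected graph, and let $d_t$ be the path pseudometric of $(1-t)\ell+t\ell'$. Suppose that any two points are joined by an $\ell$-shortest path $\gamma$ with $\ell'(\gamma)\le\ell(\gamma)+E$, and that the same holds with $\ell$ and $\ell'$ exchanged. Then $\|d_s-d_t\|_\infty\le E|s-t|$.

*Proof.* The function $F(t)=d_t(x,y)$ is a minimum of affine functions, hence concave. It satisfies $F(t)\le F(0)+Et$ and $F(t)\le F(1)+E(1-t)$. So all its slopes lie in $[-E,E]$. ∎

For continuous Riemannian metrics $g,g'$ and a Lipschitz path $\gamma$, write $\operatorname{len}_g(\gamma)$ for its length and define its **excess** by
$$\operatorname{exc}_{g'|g}(\gamma):=\int\big(|\dot\gamma|_{g'}-|\dot\gamma|_g\big)_+ .$$

**Lemma 2.3.** Let $g,g'$ be continuous Riemannian metrics on a closed connected manifold, with $\Theta^{-2}g\le g'\le\Theta^2g$ and $\operatorname{diam}(g)\le\Theta$. Let $0<\eta\le1$. Suppose that any $x,y$ are joined by a path $\gamma$ with
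$$\operatorname{len}_g(\gamma)\le d_g(x,y)+\eta,\qquad \operatorname{exc}_{g'|g}(\gamma)\le E,$$
and that the same holds with $g,g'$ exchanged and $E'$ in place of $E$. Then the segment $g_t=(1-t)g+tg'$ has uniform length at most
$$2E+2E'+2\eta\big(1+\log(\Theta^4/\eta)\big).$$

*Proof.* Each $|v|_{g_t}$ is concave in $t$, so $F(t)=d_{g_t}(x,y)$ is concave. Since $|\partial_t|v|_{g_t}|\le\Theta^2|v|_{g_t}$ and $F\le\Theta^2$, we have $|F'|\le\Theta^4$.

Squaring shows that $|v|_{g_t}\le|v|_g+\sqrt t\,(|v|_{g'}-|v|_g)_+$. Hence $F(t)\le F(0)+\eta+E\sqrt t$, and concavity gives $F'(t)\le E/\sqrt t+\eta/t$. Together with the symmetric estimate,
$$|F'(t)|\le\frac E{\sqrt t}+\frac{E'}{\sqrt{1-t}}+\min\Big(\Theta^4,\frac\eta t\Big)+\min\Big(\Theta^4,\frac\eta{1-t}\Big).$$
The right side does not depend on $x,y$. Integrating it proves the claim. ∎

## 3 Paths of geodesic spaces

We show that $\mathcal G$ is not a length space (Sec. 3.1) but is quasiconvex (Sec. 3.2).

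### 3.1 Failure of geodesicity

**Theorem 3.1.** There are metric graphs $X,Y$ with $d_{\mathrm{GH}}(X,Y)\le\frac12$ and $\widehat d_{\mathrm{GH}}(X,Y)\ge\frac34$.

*Proof.* Let $L$ be large. To the circle $\mathbb R/2L\mathbb Z$ attach a segment of length $L/2$ at the point $L/4$. Also attach segments of length $L$ at two points $p,q$, and call their tips $P,Q$. Take
$$(p,q)=(\tfrac14,\,L-\tfrac14)\ \text{ for } X,\qquad (p,q)=(-\tfrac34,\,L+\tfrac34)\ \text{ for } Y.$$
Let *route 1* and *route 2* be the simple paths from $P$ to $Q$ through $L/2$ and $-L/2$, respectively. With $\lambda=3L-\frac12$, their lengths are as follows.

| | route 1 | route 2 |
|---|---|---|
| $X$ | $\lambda$ | $\lambda+1$ |
| $Y$ | $\lambda+2$ | $\lambda-1$ |

The natural bijection $\iota:X\to Y$ slides each long segment by $1$, and it changes $d(P,Q)$ by $1$. So its distortion is $1$.

After rescaling by $1/L$, both graphs converge to a graph with no nontrivial isometry. By compactness, for large $L$, every correspondence of distortion at most $2$ relates each $x\in X$ only to points within $L/100$ of $\iota(x)$.

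Suppose that a path in $\mathcal G$ from $X$ to $Y$ has length less than $\frac34$. Then there is $T_0<\frac32$ with the following property. For every $\theta>0$ there are spaces $X=W_0,\dots,W_N=Y$ in $\mathcal G$, and correspondences between $W_{j-1}$ and $W_j$ of distortion $\varepsilon_j\le\theta$, with $T:=\sum\varepsilon_j\le T_0$. Put $t_j=\varepsilon_1+\dots+\varepsilon_j$.

A *thread* is a sequence of points $w_j\in W_j$ in which consecutive points correspond. Every point of every $W_j$ lies on a thread. The endpoints of the threads form a correspondence of distortion at most $T$.

Choose threads $(P_j),(Q_j)$ starting at the tips of $X$. Their endpoints lie on the corresponding segments of $Y$, at some total distance $\beta\ge0$ from the tips. Put $\lambda_j=d(P_j,Q_j)$. Choose a midpoint of $P_j,Q_j$ in $W_j$, and a thread through it with endpoints $x_j\in X$ and $y_j\in Y$.

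The point $x_j$ is within $\lambda/2+3$ of both $P_0$ and $Q_0$. So it is within a bounded distance of $L/2$ or of $-L/2$. We say that $j$ has type 1 or type 2 accordingly. The point $y_j$ lies near the middle of the same route in $Y$.

By the table, $0$ has type 1 and $N$ has type 2. Choose $j$ of type 1 such that $j+1$ has type 2. Then
$$\begin{aligned}
\lambda+2-\beta&=d(P_N,y_j)+d(y_j,Q_N)\le\lambda_j+2(T-t_j),\\
\lambda_j&\le\lambda_N+(T-t_j)=\lambda-1-\beta+(T-t_j),\\
\lambda+1&=d(P_0,x_{j+1})+d(x_{j+1},Q_0)\le\lambda_j+2t_j+3\theta.
\end{aligned}$$
The first two lines give $T-t_j\ge1$. The last two give $T+t_j\ge2-3\theta$. Hence $2T_0\ge3-3\theta$, which is false for small $\theta$. ∎

### 3.2 Quasiconvexity

**Theorem 3.2.** For all $X,Y\in\mathcal G$ we have $\widehat d_{\mathrm{GH}}(X,Y)\le20\,d_{\mathrm{GH}}(X,Y)$.

We begin with a lemma on adding short arcs.

**Lemma 3.3.** Let $G$ be a metric graph. Form $G^+$ by joining finitely many pairs $p,q$, each by a new arc of length $d_G(p,q)\le\Delta$. Then $G$ and $G^+$ are joined in $\mathcal G$ by a path of length at most $\Delta$.

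*Proof.* For each new arc, choose a shortest path $c:[-\alpha,\alpha]\to G$ between its ends, and parametrize the arc by the same interval. Let $G_t$ be obtained from $G^+$ by gluing $u$ to $c(u)$ whenever $|u|\ge t\alpha$. Then $G_0=G$ and $G_1=G^+$.

Distances within $G$, and within one arc, do not depend on $t$. The distance from $u$ to $x\in G$ is
$$\min_\pm\big(|u\mp m|+d_G(c(\pm m),x)\big),\qquad m=\max(t\alpha,|u|),$$
which is $\Delta$-Lipschitz in $t$. The analogous formula for points on two different arcs is $2\Delta$-Lipschitz. So the uniform length is at most $2\Delta$. ∎

*Proof of Thm. 3.2.* Fix $D>2d_{\mathrm{GH}}(X,Y)$ and $\delta>0$, and put $h=D/2$.

**Two graphs on the same vertices.** Take a correspondence of distortion less than $D$, and a finite subset $Z$ of it whose projections are $\eta$-dense. Define a graph $G_X$ on $Z$ by joining two elements when their distance in $X$ is at most $\delta/2$. The length of the edge is that distance plus $\eta$. Define $G_Y$ similarly.

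Cutting geodesics into pieces of length at most $\delta/4$ shows that, as $\eta\to0$, the path metrics $a,b$ of these graphs approach $d_X,d_Y$ uniformly on $Z$. For small $\eta$, therefore, all edges have length at most $\delta$, the graphs are $\delta$-close to $X$ and $Y$, and $|a-b|\le D$ on $Z$.

Let $W$ be the disjoint union of $G_X$ (*layer 0*) and $G_Y$ (*layer 1*), with the two copies $z_0,z_1$ of each $z\in Z$ joined by a *rung* of length $h$. An excursion into the other layer costs $2h=D$ and saves at most $D$. Hence any two vertices are joined by a shortest path with at most one rung. We construct a broken path from $X$ to $W$.

**Wires.** For each pair $e=\{p,q\}$ of distinct elements of $Z$, let $\pi_e$ be the path that descends from $p_1$ to $p_0$, follows a shortest path in layer 0 to $q_0$, and ascends to $q_1$.

Subdivide layer 0 and the rungs finely. For each $e$, attach a copy of $\pi_e$ with the same endpoints, called a *wire*. Join each inner vertex of the wire to its original by an edge, called a *tie*. Give the resulting graph $\Gamma$ three length functions. In the table, $w$ is the length in $W$ of the edge or of its original.

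| edge | $\ell_0$ | $\ell_1$ | $\ell_2$ |
|---|---|---|---|
| in layer 0 | $w$ | $w$ | $w$ |
| in a rung | $0$ | $w$ | $w$ |
| edge $\{p,q\}$ of layer 1 | $a(p,q)$ | $w$ | $w$ |
| tie | $0$ | $3h$ | $0$ |
| in a wire, over a rung | $0$ | $0$ | $w$ |
| in wire $\{p,q\}$, over layer 0 | $w$ | $w\,b(p,q)/a(p,q)$ | $w$ |

Choose the subdivision so that every edge other than a tie has $\ell_1$- and $\ell_2$-length at most $\delta$.

Then $(\Gamma,\ell_2)$ contains $W$ isometrically as a $\delta$-dense subset. In the same way, $(\Gamma,\ell_0)$ contains the graph $G_X^+$ obtained from $G_X$ by adding one arc of length $a(p,q)\le D+\delta$ for each edge of $G_Y$.

**Shortest paths for $\ell_1$.** The wires do not shorten distances in $W$. Indeed, consider a subarc of wire $\{p,q\}$ whose part over layer 0 has $\ell_0$-length $\alpha$. Its $\ell_1$-length is at least $\alpha-D$. There are three ways to use it.

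- If it is entered and left by ties, the cost is at least $\alpha+4h$. The original subpath of $\pi_e$ costs at most $\alpha+2h$.
- If it starts at $p_1$ and is left by a tie, the cost is at least $\alpha+h$. The original costs no more, unless the tie leads to the rung over $q$. In that case the cost is $b(p,q)+3h$, and we can use layer 1 instead.
- The whole wire has length $b(p,q)$, which is the distance in layer 1.

Thus any two points of $\Gamma$ are joined by an $\ell_1$-shortest path of the following form. It has an initial part in one wire and its ties, then a shortest path in $W$, then a final part in one wire and its ties. Any of these parts may be empty. The initial and final parts each contain at most one subarc of a wire.

**Four comparisons.** We check the hypotheses of Lemma 2.2, with $E=4D+2\delta$, for $(\ell_0,\ell_1)$ and for $(\ell_1,\ell_2)$.

*From $\ell_0$ to $\ell_1$.* Every vertex, and every point of a tie, is joined to layer 0 by a path of $\ell_0$-length $0$ and $\ell_1$-length at most $4h$. Layer 0 is isometrically embedded for $\ell_0$. So an $\ell_0$-shortest path can be rerouted through layer 0, apart from its first and last partial edges. Its length then grows by at most $8h+2\delta$ on passing to $\ell_1$.

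*From $\ell_2$ to $\ell_1$.* The same argument, with $W$ in place of layer 0, gives $6h+2\delta$. In both cases, a path within a single edge also satisfies the bound $E$.

*From $\ell_1$ to $\ell_2$.* Take a shortest path of the above form. Only its two wire subarcs can grow, each by at most $2h+D$. The total is at most $4D$.

*From $\ell_1$ to $\ell_0$.* Take the same path. Its complete edges in layer 1 can be assumed consecutive. Replace them by the wire with the same ends, which has the same $\ell_1$-length and grows by at most $D$. At each end of the path there is at most one wire subarc or one partial edge of layer 1, and it grows by at most $D+\delta$. The total is at most $3D+2\delta$.

**Conclusion.** By Lemma 3.3, $G_X$ is joined to $G_X^+$ by a path of length at most $D+\delta$. By Lemma 2.2, the segments $\ell_0\ell_1$ and $\ell_1\ell_2$ each have Gromov–Hausdorff length at most $2D+\delta$. This gives a broken path from $X$ to $W$ of length at most $5D+3\delta$ and total gap at most $3\delta$.

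The definition of $W$ is symmetric in $X$ and $Y$, so the same holds from $Y$ to $W$. Since $D$ can be taken arbitrarily close to $2d_{\mathrm{GH}}(X,Y)$, Lemma 2.1 applies with $c=20$. ∎

**Remark 3.4.** By Thm. 3.2, $\widehat d_{\mathrm{GH}}$ is continuous. Every metric graph is a limit of boundaries of its thin neighborhoods in $\mathbb R^{n+1}$, for any $n\ge2$. Hence ratios $\widehat d_{\mathrm{GH}}/d_{\mathrm{GH}}$ exceeding any number below $\frac32$ also occur between closed Riemannian $n$-manifolds.

## 4 Paths of Riemannian metrics

In this section we carry out the wire construction inside a fixed manifold. The rungs and ties become thin walls that are expensive to cross.

**Theorem 4.1.** Let $M$ be a closed connected manifold of dimension $n\ge3$. Any smooth Riemannian metrics $g_0,g_1$ on $M$ are joined by a path made of five straight segments of smooth Riemannian metrics, of uniform length at most $850\,\|d_{g_0}-d_{g_1}\|_\infty$.

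**Convention.** Put $a=d_{g_0}$, $b=d_{g_1}$, $D=\|a-b\|_\infty$ and $h=3D$. We may assume $D>0$. Distances refer to $a$ unless stated otherwise, and a *segment* in $M$ is a minimizing $g_0$-geodesic. Fix $\Lambda\ge3$ with
$$(\Lambda-2)^{-2}g_0\le g_1\le(\Lambda-2)^2g_0.$$
Implied constants depend only on $M,g_0,g_1$. We use six scales
$$\delta\gg\sigma\gg s\gg r\gg\varepsilon\gg\tau,$$
where $\delta$ is sufficiently small and each scale is the $10n$-th power of the preceding one.

### 4.1 The intermediate metrics

Choose smooth vector fields $V_1,\dots,V_k$ spanning every tangent space. Let $\Phi_u$ be the time-one flow of $\sum u_iV_i$. Call a set **thin** if it is a union of at most $K:=\delta^{-2n-2}$ paths of total length at most $K$.

**Lemma 4.2 (General position).** Let $\alpha,\alpha'$ be consecutive scales, let $C$ be a constant, and let $S,S'$ be thin. Then some $u$ with $|u|\le\alpha^2$ satisfies $\operatorname{dist}(\Phi_uS,S')>C\alpha'$.

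*Proof.* Cover each set by $O(K/\alpha')$ balls of radius $\alpha'$. For small $u$, the maps $u\mapsto\Phi_u(x)$ are submersions, uniformly in $x$. So the proportion of $u$ with $|u|\le\alpha^2$ that bring a given center within $O(\alpha')$ of another is $O((\alpha'/\alpha^2)^n)$. The proportion of bad $u$ is therefore $O(K^2(\alpha')^{n-2}\alpha^{-2n})$. Since $n\ge3$, this is $O(\delta^{-4n-4}\alpha^{8n})$, which is less than $1$. ∎

This is the only step of the proof that requires $n\geq3$.

**The net and the wires.** Let $Z$ be a maximal $\delta$-separated set. For each pair $e$ of distinct points of $Z$, take a segment joining them. Apply Lemma 4.2 successively to move these segments, by $O(\delta^2)$, to arcs $c_e$ at mutual distance more than $\sigma$.

Next, join every pair in $Z$ by a minimizing $g_1$-geodesic, and mark points along these geodesics at spacing at most $\delta$. Join each marked point, and each endpoint of each $c_e$, to a nearest point of $Z$. The union of all these paths is thin. Move it, by $O(\sigma^2)$, to a set $T$ at distance more than $2s$ from every $c_e$. We call $T$ the **net**.

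Extend $c_e$ at both ends by shortest segments to $T$. These *end segments* have length $O(\sigma^2)$. The resulting path is the **wire** $e$, with ends $p_e,q_e\in T$. Let $\rho$ be the distance to $T$, and let $\rho_e$ be the distance to wire $e$. The construction gives the following.

- **(N1)** Every point is within $O(\delta)$ of $T$. Any $p,q\in T$ are joined in $T$ by a path of $g_1$-length at most $b(p,q)+O(\delta)$.
- **(N2)** Distinct wires are at least $\sigma/2$ apart, and $a(p_e,q_e)\ge\delta/2$. Each subpath of a wire is longer than the distance between its endpoints by at most $O(\delta)$. Any two points of $M$ are either $O(\delta)$-close to each other or $O(\delta)$-close to the two ends of a wire.
- **(N3)** On a wire, $\rho\ge2s$ except on the end segments. Along an end segment, $\rho$ is the distance to that end.

Put
$$\lambda_e:=\frac{b(p_e,q_e)+\delta}{a(p_e,q_e)}\in[\Lambda^{-1},\Lambda].$$

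**A metric with an insulated net.** For $t>0$, let $\omega_t\geq 0$ be the tent function supported on $[t,2t]$ with integral $h$. Let $f$ be the function equal to $\Lambda$ on $[0,s]$, equal to $1$ on $[2s,\infty)$, and affine in between. Define
$$B:=\begin{cases}(1-2\rho/r)\,g_1+(2\rho/r)\,\Lambda^2g_0,&\rho\le r/2,\\[2pt]\big(f(\rho)+\omega_r(\rho)\big)^2g_0,&\rho\ge r/2.\end{cases}$$
The term $\omega_r(\rho)$ is a wall around $T$. It adds at least $h$ to the length of any path that crosses it, and at most $h$ to the length of a shortest segment to $T$.

**A metric with insulated wires as well.** On each set $\{\rho_e\le3\tau,\ \rho\ge r/2\}$, define
$$A:=\Big(\mu+\min(1,\rho_e/\tau)\,\omega_r(\rho)+\kappa(\rho)\,\omega_\tau(\rho_e)\Big)^2g_0,$$
and put $A:=B$ elsewhere. Here $\kappa$ increases from $0$ at $r/2$ to $1$ on $[r,\infty)$. The function $\mu$ is given for $\rho_e\le2\tau$ by
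$$\mu=\max\big\{\lambda_e,\ \Lambda\min(1,\rho_e/\tau),\ \Lambda\chi(\rho)\big\},$$
where $\chi$ decreases from $1$ on $[0,5r]$ to $0$ on $[6r,\infty)$. For $2\tau\le\rho_e\le3\tau$, $\mu$ interpolates linearly between $\Lambda$ and $f(\rho)$. Both $\kappa$ and $\chi$ are continuous, so $A$ and $B$ are continuous. In words, each wire has its own wall and pierces the wall of the net.

Define the **core** and the **ridge** by
$$\mathcal C:=\{\rho\le r/2\}\cup\bigcup_e\{\rho_e\le\tau\},\qquad \mathcal U:=\{\rho<2r\}\cup\bigcup_e\{\rho_e<2\tau\}.$$
We record what is needed from the formulas.

- **(F1)** $A=B=g_1$ on $T$, and $B\ge g_1$ on $\{\rho\le s\}$. Also $A\ge g_1$ on $\{\rho\le5r\}$, and $A\ge\Lambda^2g_0$ on $\{r/2\le\rho\le5r\}$.
- **(F2)** $A\ge\lambda_e^2g_0$ on $\{\rho_e\le2\tau,\ \rho\ge2r\}$. On wire $e$ we have $A\le\Lambda^2g_0$. Moreover, $A=\lambda_e^2g_0$ and $B=g_0$ on the wire, apart from two end pieces. Each end piece has $g_0$-length $2s$ and $B$-length at most $h+O(\delta)$.
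- **(F3)** Outside $\mathcal C$ we have $A\ge B\ge g_0$. A path that starts outside $\mathcal U$ and stops on first reaching $\mathcal C$ has $A$-length at least its $g_0$-length plus $h$.

For the last assertion, either the path reaches $\{\rho\le r\}$ and so crosses the wall of the net, or it crosses the wall of a wire where $\kappa=1$.

Finally, repeat the construction with $g_0$ and $g_1$ exchanged, obtaining $\bar T,\bar\rho,\bar B,\bar A$. When choosing $\bar T$, use Lemma 4.2 to ensure also that $\{\rho\le2s\}$ and $\{\bar\rho\le2s\}$ are disjoint. Our path will have the vertices
$$g_0,\quad A,\quad B,\quad\bar B,\quad\bar A,\quad g_1.$$

### 4.2 Rerouting paths

The first lemma keeps a path away from the wires. The second straightens a path that stays in the ridge.

**Lemma 4.3.** A path of $g_0$-length $O(1)$ can be replaced by a path with the same endpoints, in such a way that $\operatorname{len}_{g_0}$, $\operatorname{len}_B$ and $\operatorname{exc}_{B|g_0}$ grow by $O(\delta)$, and the new path has $\operatorname{exc}_{A|B}\le4h+O(\delta)$.

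*Proof.* By Lemma 4.2, some $\Phi_u$ with $|u|\le\varepsilon^2$ moves the path out of all the tubes $\{\rho_e\le3\tau\}$. The tensor $B$ is $O(r^{-3})$-Lipschitz, so the three quantities change by $O(\delta)$. Along the moved path, $A=B$.

It remains to join an endpoint $x$ to $\Phi_u(x)$ by a path of $B$-length $O(\delta)$ and $A$-length at most $2h+O(\delta)$. The segment between these points has length $O(\varepsilon)$, so it meets at most one tube. If it meets one, replace the part between its first and last points in that tube by three pieces: a shortest segment to the wire, a subpath of the wire, and a shortest segment from the wire.

Each of the two segments has $A$-length at most $h+O(\delta)$ and $B$-length $O(\delta)$. By (N2) and (F2), the subpath has $g_0$- and $A$-length $O(\delta)$. By (N3), it either stays in $\{\rho\ge2r\}$, where $B\le\Lambda^2g_0$, or lies in an end segment and has length $O(\varepsilon)$. In both cases its $B$-length is $O(\delta)$. ∎

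**Lemma 4.4.** Let $\beta$ be a path in $\mathcal U$ with endpoints $x,y\in\mathcal C$. There are paths $\beta_1,\beta_2$ from $x$ to $y$, each of $A$-length at most $\operatorname{len}_A(\beta)+O(\delta)$, with
$$\operatorname{exc}_{g_0|A}(\beta_1)\le3D+O(\delta),\qquad\operatorname{exc}_{B|A}(\beta_2)\le2D+4h+O(\delta).$$

*Proof.* Every point of $\mathcal C$ is joined to $T$ or to a wire by a segment whose length is $O(\delta)$ for each of $g_0,A,B$. We add such segments without further mention. Since $(1-\lambda_e)\,a(p_e,q_e)\le D$, properties (N2) and (F2) show that every subpath of a wire satisfies
$$\operatorname{exc}_{g_0|A}\le D+O(\delta),\qquad\operatorname{exc}_{B|A}\le D+2h+O(\delta).\tag{1}$$

Put $N=\{\rho\le2r\}$ and $N_e=\{\rho_e\le2\tau\}$. The sets $N_e$ are disjoint. By (N3), every point of $N\cap N_e$ is within $3r$ of an end of wire $e$.

Suppose first that $\beta$ misses $N$. Then it lies in a single $N_e$, so $\operatorname{len}_A(\beta)\ge\lambda_ea(x,y)$. A subpath of wire $e$ serves as both $\beta_1$ and $\beta_2$.

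Otherwise, let $x',y'$ be the first and last points of $\beta$ in $N$. If $x\notin N$, the part of $\beta$ before $x'$ lies in one $N_e$ and has $A$-length at least $\lambda_ea(x,x')$. Hence, in all cases, we can replace this part by at most one subpath of a wire. The replacement leads from $x$ to a point $p\in T$ within $O(\delta)$ of $x'$, and adds $O(\delta)$ to the $A$-length. Do the same at $y$, obtaining $q\in T$.

We claim that the part of $\beta$ from $x'$ to $y'$ has $A$-length at least $b(x',y')$. On $N$ we have $A\ge g_1$. So it suffices to show that each excursion outside $N$ has $A$-length at least the $b$-distance between its endpoints. Such an excursion lies in one $N_e$. There are three cases.

- It stays in $\{\rho\le5r\}$. There $A\ge g_1$.
- It reaches $\rho=5r$ and returns near the same end. By (F1), its $A$-length is at least $6\Lambda r$, while its endpoints are at most $6r$ apart.
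- It joins the two ends. Its $A$-length is then at least
$$\lambda_e\big(a(p_e,q_e)-6r\big)\ge b(p_e,q_e)+\delta-6\Lambda r\ge b(p_e,q_e)+6\Lambda r.$$

This proves the claim. It remains to join $p$ to $q$ with $A$-length at most $b(p,q)+O(\delta)$.

For $\beta_2$, use the path in $T$ from (N1). Along it $A=B$. For $\beta_1$, use (N2): take at most one whole wire, connected to $p$ and $q$ by paths in $T$ of length $O(\delta)$. This is short enough by the choice of $\lambda_e$.

Thus $\beta_1$ contains at most three subpaths of wires, and $\beta_2$ contains at most two. The bounds follow from (1). ∎

### 4.3 Length of the path

Write $g\xrightarrow{E}g'$ if any $x,y\in M$ are joined by a path with
$$\operatorname{len}_g\le d_g(x,y)+O(\delta)\quad\text{and}\quad\operatorname{exc}_{g'|g}\le E+O(\delta).$$

**Proposition 4.5.** We have
$$g_0\xrightarrow{24D}A,\qquad B\xrightarrow{12D}A,\qquad A\xrightarrow{30D}g_0,\qquad A\xrightarrow{140D}B,\qquad B\xrightarrow{6D}\bar B.$$

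*Proof.* **The first two relations.** By Lemma 4.2, move the segment from $x$ to $y$, by $O(\delta^2)$, into $\{\rho\ge2s\}$, where $B=g_0$. Reconnect each endpoint by a shortest segment to $T$, a path in $T$ of length $O(\delta)$, and a shortest segment from $T$.

The result has $g_0$-length at most $a(x,y)+O(\delta)$ and $\operatorname{exc}_{B|g_0}\le4h+O(\delta)$. Lemma 4.3 now gives $g_0\xrightarrow{8h}A$. In particular,
$$d_A\le a+8h+O(\delta).\tag{2}$$
Almost shortest $B$-paths have $g_0$-length $O(1)$. Applying Lemma 4.3 to them gives $B\xrightarrow{4h}A$.

**The next two relations.** Let $\gamma$ join $x$ to $y$, with $A$-length at most $d_A(x,y)+\delta$. Consider the maximal parameter intervals on which $\gamma$ lies in $\mathcal U$, and let $m$ be the number of those that meet $\mathcal C$. In each of them, take the subpath between the first and last points in $\mathcal C$.

By the estimate for $\beta_1$ in Lemma 4.4, each such subpath has $A$-length at least the distance between its endpoints minus $3D+O(\delta)$. Between two consecutive subpaths, $\gamma$ leaves $\mathcal U$. Hence (F3) gives
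$$\operatorname{len}_A(\gamma)\ge a(x,y)+2(m-1)h-m\big(3D+O(\delta)\big).$$
Since $h=3D$, comparison with (2) gives $m(3D-O(\delta))\le30D+O(\delta)$. So $m\le10$.

The rest of $\gamma$ has zero excess for both $g_0$ and $B$ over $A$, by (F3). Replacing the $m$ subpaths as in Lemma 4.4 gives the bounds $10\cdot3D$ and $10\cdot(2D+4h)=140D$.

**The last relation.** Take a path from $x$ to $y$ of $B$-length at most $d_B(x,y)+\delta$. On $\{\rho\le s\}$ we have $B\ge g_1=\bar B$, so the parts of the path in this set have zero excess. If the path leaves this set, let $x',y'$ be its first and last points with $\rho\ge s$.

The part between $x'$ and $y'$ has $B$-length at least $a(x',y')$. Indeed, $B\ge g_0$ outside $\{\rho\le r/2\}$. Consider an excursion into $\{\rho<2r\}$ that meets $\{\rho\le r/2\}$. Between its first and last points in the latter set, it saves at most $D$, because $B\ge g_1$ there. It also pays $2h$ for crossing the wall twice.

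We replace this part by a path through $\bar T$, on which $B=\bar B=g_0$. By the analogue of (N1) for $\bar T$, it suffices to connect each of $x',y'$ to $\bar T$ with $B$-length $O(\delta)$ and $\bar B$-length at most $h+O(\delta)$.

Take a segment of length $O(\delta)$ from $x'$ to $\bar T$. Both its ends have $\rho\ge s$. By Lemma 4.2, move it by $O(s^2)$ into $\{\rho\ge2r\}$, and reconnect its ends by segments, which also stay in that set. Follow this path until $\bar\rho\le2r$ for the first time. Then take a $g_1$-shortest path to $\bar T$. This connection avoids the wall of $T$ and crosses the wall of $\bar T$ at most once, as required. ∎

*Proof of Thm. 4.1.* The symmetric relations hold for $g_1,\bar A,\bar B$. All paths in these relations have length $O(1)$ for both metrics concerned. The relations therefore persist when $A,B,\bar B,\bar A$ are replaced by smooth metrics within a factor $1+\delta$ of them.

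All six metrics are comparable up to a fixed power of $1/\delta$. Apply Lemma 2.3 to each of the five segments, with $\eta=O(\delta)$. The total uniform length is at most
$$2\big[2(24+30)+2(12+140)\big]D+2(6+6)D+O\big(\delta\log\tfrac1\delta\big)=848D+O\big(\delta\log\tfrac1\delta\big).$$
For small $\delta$, this is less than $850D$. ∎

## 5 Consequences

We apply Thm. 3.2 to stability (Sec. 5.1). We then use Thm. 4.1 to describe two intrinsic distances between Riemannian metrics (Secs. 5.2 and 5.3). Throughout, $M$ is as in Thm. 4.1.

### 5.1 From infinitesimal to global stability

**Corollary 5.1.** Let $F$ map $\mathcal G$ to a metric space. Suppose that for every $X\in\mathcal G$,
$$\limsup_{Y\to X}\frac{d(F(X),F(Y))}{d_{\mathrm{GH}}(X,Y)}\le c.$$
Then $F$ is $20c$-Lipschitz.

*Proof.* Along a rectifiable path, the pointwise bound implies that $F$ moves by at most $c$ times the length of the path. Apply Thm. 3.2. ∎

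The point is that $F$ need not be defined on any non-geodesic space.

### 5.2 An infinitesimal formula

For a symmetric $2$-tensor $k$, put
$$\|k\|_g:=\sup_\gamma\frac12\Big|\int_\gamma k(\dot\gamma,\dot\gamma)\Big|,$$
where $\gamma$ ranges over unit-speed minimizing geodesics of $g$. This is half the supremum norm of the X-ray transform of $k$ along such geodesics. Let $\mathcal D(g_0,g_1)$ be the infimum of $\int_0^1\|\dot g_t\|_{g_t}\,dt$ over piecewise smooth paths from $g_0$ to $g_1$.

**Theorem 5.2.** $\ \|d_{g_0}-d_{g_1}\|_\infty\le\mathcal D(g_0,g_1)\le850\,\|d_{g_0}-d_{g_1}\|_\infty$.

*Proof.* By Thm. 4.1, it suffices to show that the integral equals the uniform length. The functions $t\mapsto d_{g_t}(x,y)$ are uniformly Lipschitz. So the uniform length is $\int\sup|\partial_td_{g_t}(x,y)|\,dt$, with the supremum taken over a countable dense set of pairs.

Fix a time $t$ at which the path is smooth and all these functions are differentiable. Let $\gamma$ be a minimizing $g_t$-geodesic from $x$ to $y$. The function $t'\mapsto\operatorname{len}_{g_{t'}}(\gamma)-d_{g_{t'}}(x,y)$ is nonnegative and vanishes at $t$. Hence
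$$\partial_td_{g_t}(x,y)=\frac12\int_\gamma\dot g_t(\dot\gamma,\dot\gamma).$$

These geodesics are dense among all minimizing geodesics. Indeed, a proper subarc of a minimizing geodesic is the unique minimizer between its ends, so it is a limit of minimizers between nearby pairs. Thus the supremum equals $\|\dot g_t\|_{g_t}$. ∎

### 5.3 The moduli space of Riemannian metrics

Let $\widehat d_M(g,g')$ be the infimum of the Gromov–Hausdorff lengths of piecewise smooth paths of metrics on $M$ from $g$ to a metric isometric to $g'$. Put
$$d_{\mathrm{Diff}}(g,g'):=\frac12\inf_{\varphi\in\mathrm{Diff}(M)}\|d_g-d_{\varphi^*g'}\|_\infty.$$

**Theorem 5.3.** $\ \frac1{20}\,d_{\mathrm{Diff}}\le\widehat d_M\le850\,d_{\mathrm{Diff}}$.

We use the following form of the Hyers–Ulam theorem [2]: a map $\mathbb R^n\to\mathbb R^n$ that fixes $0$ and has distortion at most $1$ is within $2$ of a linear isometry.

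*Proof.* The upper bound is Thm. 4.1. For the lower bound, subdivide the path finely. It then suffices to show that $d_{\mathrm{Diff}}(g_j,g_j')\le20\,d_{\mathrm{GH}}(g_j,g_j')$ for large $j$, whenever $g_j$ and $g_j'$ converge smoothly to the same metric. We may assume they are not isometric.

Put $\eta_j=3\,d_{\mathrm{GH}}(g_j,g_j')$, and choose Borel maps $f_j:(M,g_j)\to(M,g_j')$ of distortion at most $\eta_j$. Use normal coordinates at $x$ and $f_j(x)$, rescaled by $1/\eta_j$. In these coordinates, $f_j$ has distortion at most $1+o(1)$ on bounded sets.

Any pointwise ultralimit of such maps satisfies the hypothesis of the Hyers–Ulam theorem. Comparing on a finite net, we obtain the following. For each fixed $R$, all large $j$ and all $x$, the map $f_j$ is within $4$ of a linear isometry $U$ on the ball of radius $R$.

Embed $M$ in a Euclidean space. Average $f_j$ against a smooth radial kernel of radius $L\eta_j$, and project to $M$. This gives a smooth map $\varphi_j$. In the rescaled coordinates, it agrees with the Euclidean convolution up to $o(1)$ in $C^1$.

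On the ball of radius $12$, therefore, $\varphi_j$ is within $5$ of $U$, and its derivative is within $O(1/L)+o(1)$ of $U$. Fix $L$ large. Then $\varphi_j$ is a local diffeomorphism and is injective on each such ball.

Moreover, $\varphi_j$ is within $5\eta_j$ of $f_j$, so its distortion is at most $11\eta_j$. Two points with the same image thus lie in one such ball, and hence coincide. So $\varphi_j$ is a diffeomorphism, and $d_{\mathrm{Diff}}\le\frac{11}2\eta_j\le20\,d_{\mathrm{GH}}$. ∎

**Remark 5.4.** In general, $d_{\mathrm{Diff}}$ cannot be replaced by $d_{\mathrm{GH}}$ in Thm. 5.3. Let $M$ be non-simply connected. Form $g$ from a tiny copy of $M$ by growing two thin spikes of length $1$. Form $g'$ by growing one thin spike of length $2$. Both are close to the interval $[0,2]$, so $d_{\mathrm{GH}}(g,g')$ is arbitrarily small.

A diffeomorphism of distortion at most $1/10$ would send the tiny part of $g$, which carries $\pi_1(M)$, into the middle of the spike of $g'$. That region is a simply connected cylinder, so no such diffeomorphism exists. Hence $d_{\mathrm{Diff}}(g,g')\ge1/20$.

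## 6 Discussions

Three questions remain open.

*(1) Does Thm. 4.1 hold for surfaces?* Thm. 3.2 applies to surfaces, but its paths leave the class of surfaces. On a fixed surface, wires must cross, and a path can then change wires without paying for a wall. We have neither a proof nor a counterexample in dimension two.

*(2) What are the optimal constants?* The supremum of $\widehat d_{\mathrm{GH}}/d_{\mathrm{GH}}$ on $\mathcal G$ lies between $\frac32$ and $20$. We have not tried to optimize the constant in Thm. 4.1.

*(3) Can curvature be controlled?* Our intermediate spaces have no curvature bound. It would be interesting to know whether the compact CAT(0) spaces, or the Alexandrov spaces with a fixed lower curvature bound, form quasiconvex subsets of $\mathcal G$. Background on these classes is in [3, 4].
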